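\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Defining a Scalable Benchmark that Provably Measures Quantum Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum volume (QV) is a standard measure of processor quality, but scoring it on $n$ qubits takes classical resources exponential in $n$. Scalable substitutes such as mirror QV are tied to the original test only empirically, or by assuming that the noise is globally depolarizing. Here we introduce rounded QV, a benchmark that keeps the gate sequence of a QV circuit, rounds its $Z$ rotations at random to multiples of $\pi/2$, and records one sign per shot. We prove that the mean sign $\beta$ determines the heavy-output probability $h$ of the original circuits: $h=\frac12+\frac{\ln2}{2}\beta+O(n^{-1}\log^{5/2}n)$. The only assumption on the noise is that it does not depend on the $Z$ angles. It may be strong, coherent, non-unital and arbitrarily correlated in space and time. The benchmark runs in polynomial time, needs a number of shots independent of $n$, and has a finite-sample bound on false positives. The proof shows that, under any such noise, the ideal probability of the observed bit-string follows a universal one-parameter law, even when the output distribution is far from the white-noise model.
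\end{abstract}

\maketitle

\section{Introduction}

A benchmark is most useful when the same number can be tracked from one generation of hardware to the next. Quantum volume (QV)~\cite{cross} has played this role for several years. It asks a device to run random square circuits and to return heavy outputs~\cite{aaronson} more than $2/3$ of the time. Deciding which outputs are heavy requires simulating the circuit, so the test cannot follow processors beyond a few dozen qubits.

Amico \emph{et al.}~\cite{amico} proposed mirror QV as a way around this limit. It runs half of a QV circuit followed by its inverse, and counts returns to the initial state. They found that it tracks QV on four-qubit experiments. They offered it as a heuristic, noting that it misses errors which cancel between the halves or leave the all-zero string unchanged. Hines and Proctor~\cite{hines} addressed these weaknesses with mirror circuit fidelity estimation~\cite{mcfe}, a technique also used in Ref.~\cite{quops}. Their protocol estimates a process fidelity, which they convert to a heavy-output probability by approximating the noise as globally depolarizing and the ideal outputs as Porter--Thomas distributed. Other proposals gain scalability by changing the circuits, to parity-preserving ones in Ref.~\cite{bistron} and to Clifford or free-fermion ones in Ref.~\cite{portik}. To our knowledge, no scalable test has been proved to return the quantity that QV measures.

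Two further lines of work come close. The first uses Clifford circuits as proxies. Reference~\cite{chen} runs linear cross-entropy benchmarking with Clifford gates. Reference~\cite{merkel} shows that, if layer errors do not depend on the single-qubit gates, Clifford proxies give the error of a general twirled circuit to first order in its infidelity. At the QV threshold that infidelity is about $1/2$, and heavy outputs are not treated. The second line justifies the depolarizing picture itself. Reference~\cite{dalzell} proves that random circuits turn weak, local, incoherent noise into global white noise. Porter--Thomas statistics of noiseless circuits are established in Refs.~\cite{sen,hung}. These results do not cover the coherent and correlated errors that cast doubt on mirror tests.

In this work we define a scalable benchmark, rounded QV, and prove that it determines the heavy-output probability for every device whose noise is independent of the angles of its $Z$ rotations. This is a natural idealization of hardware in which those rotations are frame changes made in software~\cite{mckay}. The main step is a universality theorem. The ideal probability of the observed string, multiplied by $2^n$, has the asymptotic density $(1-\chi+\chi w)e^{-w}$, where $\chi$ is the linear cross-entropy. This density is familiar as a consequence of the white-noise model~\cite{boixo,arute}. We show that it holds without that model.

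Several tools are borrowed. The twirl we use is a form of randomized compiling~\cite{wallman}, applied to noise with memory as in Ref.~\cite{ferracin}. Matching second moments with Clifford angles appears in Ref.~\cite{heyraud}. Scoring a single Pauli operator follows direct fidelity estimation~\cite{flammia} and binary randomized benchmarking~\cite{birb}. The limit theorem uses Stein's method with infinitesimal rotations~\cite{meckes}, in its version for the exponential law~\cite{fulman}.

We proceed as follows. In \S~\ref{sec:def} we specify the circuits, the devices and the benchmark, and state the guarantees. These are proved in \S~\ref{sec:proof}. In \S~\ref{sec:ex} we work through examples that separate rounded QV from earlier proxies. All results are analytical.

\section{Defining the Benchmark}\label{sec:def}

\subsection{Quantum volume}

Let $n$ be even and $D=2^n$. A QV circuit $U$ has $n$ independent layers. Each layer pairs the qubits by a uniformly random perfect matching and applies an independent Haar-random $SU(4)$ gate to every pair. For a bit-string $x$ we write
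\begin{equation}
A=\sqrt D\,\bra{x}U\ket{0^n},\qquad w=|A|^2 .
\end{equation}
The string is heavy if $w$ exceeds its median over all strings. For a given device, $h$ is the probability that the output is heavy and $\chi$ is the mean of $w-1$ at the output. Both are averaged over circuits. The QV criterion is $h>2/3$.

We compile all gates with one template. Up to a phase, a Haar-random gate equals
\begin{equation}
(u_1\otimes u_2)\,e^{-i(c_1XX+c_2YY+c_3ZZ)/2}\,(u_3\otimes u_4),
\end{equation}
where the $u_i$ are independent Haar-random single-qubit gates and $(c_1,c_2,c_3)\in[0,2\pi)^3$ has density proportional to $\prod_{i<j}|\cos^2c_i-\cos^2c_j|$~\cite{watts}. The middle factor consists of three CNOTs, fixed single-qubit Clifford gates, and the rotations $R_z(c_i)=e^{-ic_iZ/2}$~\cite{vatan}. Each $u_i$ is $R_z(\vartheta_1)R_y(\vartheta_2)R_z(\vartheta_3)$ with independent angles. Here $\vartheta_1,\vartheta_3$ are uniform, $\vartheta_2$ has density $|\sin\vartheta_2|/4$ on the circle, and $R_y$ is a Clifford conjugate of $R_z$.

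Given the matchings, $U$ is therefore a fixed Clifford circuit interleaved with $M=15n^2/2$ rotations $R_z(\theta_j)$. The angles have two properties:
\begin{itemize}
\item \textbf{Symmetric}: Their joint law is invariant under $\theta_j\mapsto-\theta_j$ and under $\theta_j\mapsto\theta_j+\pi$, for each $j$ separately.
\item \textbf{Uniformly closed}: Every layer ends with a closing rotation on each qubit, whose angle is uniform and independent of everything else.
\end{itemize}
Our noise model is the following.
\begin{itemize}
\item \textbf{Device}: Any quantum process that applies each $R_z(\theta_j)$ once, to one of its qubits, and outputs $n$ bits. Its initial state, all its other operations and its final measurement are arbitrary. They may involve an environment of any size and may depend on the matchings, but not on $\theta$. Different shots are independent.
\end{itemize}
This includes gate errors, crosstalk, memory effects, and preparation and readout errors, all of any strength. It also includes routing and dynamic decoupling.

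\subsection{Rounded quantum volume}

To round an angle $\theta_j$, replace it by $0$ or $\pi$ with probability $\frac12\cos^2\theta_j$ each, and by $\pm\pi/2$ with probability $\frac12\sin^2\theta_j$ each. Rounding all angles of a random QV circuit independently gives a random Clifford circuit $C$ with the same template. Let $z$ be an independent, uniformly random nonzero $n$-bit string, and write $Z^z=\bigotimes_iZ^{z_i}$. Let $\mathcal E$ be the event that
\begin{equation}\label{eq:event}
CZ^zC^\dagger=\sigma Z^{z'}\quad\text{for some string $z'$ and sign $\sigma$.}
\end{equation}
One trial of rounded QV has three steps:
\begin{enumerate}
\item Draw the matchings, the rounded angles and $z$, conditioned on $\mathcal E$.
\item Run the circuit once and obtain $x$.
\item Record $b=\sigma(-1)^{z'\cdot x}$.
\end{enumerate}
A perfect device always gives $b=1$. We write $\beta$ for the mean of $b$, and $\hat\beta$ for its average over $N$ independent trials. The device passes at level $\alpha$ if
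\begin{equation}\label{eq:pass}
\hat\beta>\frac1{3\ln2}+\tau,\qquad \tau=\sqrt{\frac{2\ln(1/\alpha)}{N}} .
\end{equation}
Taking $\alpha=0.02275$ matches the false-positive target discussed in Ref.~\cite{amico}. Table~\ref{tab:rules} lists the rules under which our guarantees apply.

\begin{table}[h]
\begin{tabular}{|p{6.5cm}|p{6.5cm}|}
\hline
\multicolumn{2}{|c|}{\textbf{Rules of rounded quantum volume}}\\ \hline
\textbf{Do} & \textbf{Don't}\\ \hline
Execute the full template for every gate. & Simplify the circuit using its angles.\\ \hline
Choose routing and decoupling from the matchings alone. & Give the device access to $z$, $z'$ or $\sigma$.\\ \hline
Fix $N$ beforehand and draw a new circuit for each trial. & Discard shots, or pool several shots into one output.\\ \hline
\end{tabular}
\caption{Conditions for running the benchmark.}\label{tab:rules}
\end{table}

\subsection{Guarantees}

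\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for every even $n$ and every device,
\begin{equation}\label{eq:main}
\Big|h-\frac12-\frac{\ln2}{2}\,\beta\Big|\le\Delta_n=\frac{c\,(\ln n)^{5/2}}{n}.
\end{equation}
A device with $h\le2/3-\Delta_n$ passes with probability at most $\alpha$. A device with $h\ge2/3+\Delta_n+\tau\ln2$ passes with probability at least $1-\alpha$. Each trial is generated and scored with $\mathrm{poly}(n)$ classical arithmetic operations.
\end{theorem}

This follows from two results. The first concerns only the original circuits. From now on, all constants in $O(\cdot)$ are absolute, and in particular independent of the device.

\begin{theorem}\label{thm:law}
For every device and every measurable $\varphi$ with $|\varphi|\le1$, the mean of $\varphi(w)$ at the output is
\begin{equation}\label{eq:law}
\int_0^\infty\varphi(w)\,(1-\chi+\chi w)\,e^{-w}\,dw+O\big(n^{-1}\log^{3/2}n\big).
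\end{equation}
Moreover, $h=\frac12+\frac{\ln2}{2}\chi+O(n^{-1}\log^{5/2}n)$.
\end{theorem}

The second is an exact identity between the original and the rounded circuits.

\begin{theorem}\label{thm:round}
For every device, $\chi=(\zeta-1)\beta$. Here $\zeta$ is the mean of $w^2$ over QV circuits and uniformly random strings, and $\zeta=2+O((8/9)^n)$.
\end{theorem}

\section{Proving the Guarantees}\label{sec:proof}

In this section $\E$ averages over the matchings, the angles and a \emph{uniformly random} string $x$. We write $\|\cdot\|_2$ for the corresponding root mean square, $\|\cdot\|_{\rm HS}$ for the Hilbert--Schmidt norm, and $\langle\varphi\rangle=\int_0^\infty\varphi(w)e^{-w}dw$. Note that $\E w=1$. In asymptotic estimates we may assume that $n$ is large.

The plan is as follows. Twirling replaces the device by a mixture of ideal circuits with modified angles. Shifting one randomly chosen mid-circuit angle by $\pi$ makes the output of such a mixture nearly uniform. The same shift can be written as a second derivative, and comparing the two descriptions gives a differential equation for the law of $w$.

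\subsection{Twirling the device}

Define $\ket{\theta_j}=e^{-i\theta_j/2}\ket0+e^{i\theta_j/2}\ket1$ and $\ket{\theta,x}=\ket{\theta_1}\cdots\ket{\theta_M}\ket x$. A Pauli operator $e$ on these $M+n$ qubits maps $\ket{\theta,x}$ to a phase times another such vector, whose label we call $e(\theta,x)$. On factor $j\le M$, the operator $X$ negates $\theta_j$ and $Z$ adds $\pi$. On the last $n$ factors, $e$ adds a fixed string to $x$. By the symmetry of the angles, each $e$ preserves the law of $(\theta,x)$.

\begin{lemma}\label{lem:twirl}
For each device there is a probability distribution $\mu_e$ on Pauli operators, depending on the matchings, with the following property. Put $r=\sum_e\mu_e\,w\circ e$. If $\Phi$ is a bounded function of $w$ and of whether $x$ is heavy, then its mean at the output of the device is $\E[r\Phi]$.
\end{lemma}

\begin{proof}
Fix the matchings. After purification, the final state of the device is linear in each $R_z(\theta_j)$, and hence in each $\ket{\theta_j}$. Its output probabilities are therefore
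\begin{equation}\label{eq:W}
q(x|\theta)=\bra{\theta,x}W\ket{\theta,x}\quad\text{for some }W\succeq0 .
\end{equation}
In the ideal circuit, replace each rotation by a CNOT onto a fresh ancilla in $\ket0$. This prepares a stabilizer state on $M+n$ qubits. Its complex conjugate $\ket\Omega$ is also a stabilizer state, and it satisfies $\bra xU\ket{0^n}=\langle\Omega|\theta,x\rangle$.

Every stabilizer $s$ of $\ket\Omega$ thus obeys $w\circ s=w$. Since $s$ acts on strings by a translation, it also preserves the median, and so $\Phi\circ s=\Phi$. The required mean $\E[Dq\Phi]$ is then unchanged if we replace $W$ by $s^\dagger Ws$. Averaging over all $s$ makes $W$ diagonal in the joint eigenbasis of the stabilizers:
\[
W\longmapsto\sum_e\mu_e\,e^\dagger\ket\Omega\bra\Omega e,\qquad\mu_e\ge0 .
\]
This replaces $Dq$ by $r$. Taking $\Phi=1$ shows that $\sum_e\mu_e=1$.
\end{proof}

Each $e$ preserves the law of $(\theta,x)$. For any real random variable $B$ and convex function $\Psi$, Jensen's inequality therefore gives
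\begin{equation}\label{eq:jensen}
\E\,\Psi\Big(\sum_e\mu_e\,B\circ e\Big)\le\E\,\Psi(B).
\end{equation}
In particular $\|r\|_2^2\le\zeta$ and $|\chi|\le\zeta+1$.

\subsection{Mixing of quantum volume layers}

For a random layer $L$, let $\mathcal T(X)=\E[L^{\otimes2}XL^{\dagger\otimes2}]$. Let $\Pi$ be the same map for a Haar-random $n$-qubit unitary. We use the standard expansion in swap operators, as in Ref.~\cite{dalzell}.

\begin{lemma}\label{lem:gap}
For $n\ge16$ and $t\ge1$, the map $\mathcal T^t-\Pi$ has norm at most $(2/3)^t$ with respect to $\|\cdot\|_{\rm HS}$.
\end{lemma}

\begin{proof}
The map $\mathcal T$ is an average of orthogonal projections, so it is self-adjoint, and $\mathcal T\Pi=\Pi$. Let $F_S$ swap the two copies of the qubits in a set $S$. These operators are linearly independent. The range of $\mathcal T$ lies in the span of the $F_S$ with $|S|$ even. The range of $\Pi$ is spanned by $F_\emptyset$ and $F_{[n]}$.

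Averaging the gate on a pair $\{i,i'\}$ fixes $F_\emptyset$ and $F_{\{i,i'\}}$, and sends $F_{\{i\}}$ to $\frac25(F_\emptyset+F_{\{i,i'\}})$. Hence $\mathcal TF_S$ is a nonnegative combination of swaps with total weight $\E(4/5)^\nu$, where $\nu$ counts the pairs that meet $S$ in exactly one qubit. If $|S|$ is even and $2\le|S|\le n-2$, then $\nu$ is even and
\[
\Pr(\nu=0)=\frac{(|S|-1)!!\,(n-|S|-1)!!}{(n-1)!!}\le\frac1{n-1}.
\]
The total weight is thus at most $\frac{16}{25}+\frac{9}{25(n-1)}\le\frac23$. This bounds the column sums of $\mathcal T$ on the span of the even swaps modulo the range of $\Pi$. It therefore bounds every eigenvalue of $\mathcal T$ on the orthogonal complement of that range.
\end{proof}

A layer absorbs single-qubit Haar gates. So $\mathcal T(\ket x\bra x^{\otimes2})=\mathcal T(\rho_0)$ for every $x$, where $\rho_0$ is the product over qubits of the normalized projectors onto the symmetric subspace. We have $\|\rho_0\|_{\rm HS}=3^{-n/2}$, and $\rho_H=\Pi\rho_0=(1+F_{[n]})/(D(D+1))$. Lemma~\ref{lem:gap} gives
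\begin{equation}\label{eq:zeta}
\zeta=D^2\tr[\rho_0\,\mathcal T^n(\rho_0)]=\frac{2D}{D+1}+O\big((8/9)^n\big).
\end{equation}

Put $a=\lceil2n/5\rceil$ and $\ell=\lceil10\ln n\rceil$. Let $J$ be the set of closing rotations in layers $a,a+\ell,a+2\ell,\dots$, going no further than layer $n-a$. Its size $m$ is of order $n^2/\log n$. For $j\in J$, let $A_j$ and $\ket{\psi_j}$ be the amplitude $A$ and the ideal output state after the shift $\theta_j\mapsto\theta_j+\pi$. This shift inserts $-iZ$ into the circuit. Define
\begin{equation}
G=\frac1m\sum_{j\in J}|A_j|^2,\qquad H=\frac1m\sum_{j\in J}A_j^2,
\end{equation}
and let $\kappa$ be the largest eigenvalue of the Gram matrix $(\langle\psi_j|\psi_k\rangle)_{j,k\in J}$.

\begin{lemma}\label{lem:GH}
We have $\E\kappa=O(1)$. Also $\|G-1\|_2+\|H\|_2\le\varepsilon$, where $\varepsilon$ is a constant multiple of $m^{-1/2}$, so that $\varepsilon=O(n^{-1}\log^{1/2}n)$.
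\end{lemma}

\begin{proof}
Write $U=U_{\rm out}VU_{\rm in}$, where the outer factors have $a$ layers each. Let $V_j$ be $V$ with the insertion at $j$. The states $\psi_{\rm in}=U_{\rm in}\ket{0^n}$ and $\psi_{\rm out}=U_{\rm out}^\dagger\ket x$ are independent of each other and of $V$. Both have second moment $\rho=\mathcal T^a(\rho_0)$, and
\[
D\|\rho-\rho_H\|_{\rm HS}\le\eta=(4/3)^{n/2}(2/3)^{2n/5}\le e^{-n/100}.
\]
With $X=V_j^\dagger V_k$, we have
\begin{align*}
\E[A_jA_k\bar A_{j'}\bar A_{k'}]&=D^2\,\E\tr[\rho\,(V_j\otimes V_k)\,\rho\,(V_{j'}\otimes V_{k'})^\dagger],\\
\E|\langle\psi_j|\psi_k\rangle|^2&=\E\tr[\rho\,(X\otimes X^\dagger)].
\end{align*}
Since $\|\rho_H\|_{\rm HS}\le\sqrt2/D$ and $\|X\otimes X^\dagger\|_{\rm HS}=D$, replacing $\rho$ by $\rho_H$ changes both expressions by $O(\eta)$. We may thus treat $\psi_{\rm in}$ and $\psi_{\rm out}$ as Haar random. In that case, with $v=\bra{\psi_{\rm in}}X\ket{\psi_{\rm in}}$,
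\[
\E|A_jA_k|^2=\frac{D(1+\E|v|^2)}{D+1},\qquad
\E[\bar A_j^2A_k^2]=\frac{2D\,\E v^2}{D+1},\qquad
\E|v|^2=\frac{\E|\tr X|^2+D}{D(D+1)} .
\]
Let $j\ne k$, acting on qubits $i$ and $i'$. If they lie in the same layer, then $\tr X=0$. If they lie $t\ge\ell$ layers apart, then Lemma~\ref{lem:gap} and $\Pi(Z_i\otimes Z_i)=(DF_{[n]}-1)/(D^2-1)$ give
\[
\E|\tr X|^2=\tr[(Z_{i'}\otimes Z_{i'})\,\mathcal T^t(Z_i\otimes Z_i)]\le D^2(2/3)^\ell+2 .
\]
Now $(2/3)^\ell\le n^{-4}$. So for $j\ne k$, each of $\E|A_jA_k|^2-1$, $\E[\bar A_j^2A_k^2]$ and $\E|\langle\psi_j|\psi_k\rangle|^2$ is $O(n^{-4})$. We also have $\E|A_j|^2=1$, $\E|A_j|^4=\zeta$ and $m\le n^2$. Expanding the squares shows that $\E(G-1)^2$ and $\E|H|^2$ are $O(1/m)$. Finally, $\kappa\le1+(\sum_{j\ne k}|\langle\psi_j|\psi_k\rangle|^2)^{1/2}$, which has mean $O(1)$.
\end{proof}

\subsection{Distribution of the score}

Adding $t$ to $\theta_j$ changes $A$ into $\cos(t/2)A+\sin(t/2)A_j$. Writing $\partial_j=\partial/\partial\theta_j$, we get
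\begin{equation}\label{eq:der}
\partial_jw=\operatorname{Re}(\bar AA_j),\qquad2\partial_j^2w=|A_j|^2-w .
\end{equation}
Define the operators and the seminorm
\[
\mathcal L=-\frac2m\sum_{j\in J}\partial_j^2,\qquad
\mathcal Nf=-wf''-(1-w)f',\qquad
\|f\|_*=\sup_w\big(|f'|+w|f''|\big).
\]
For $f$ with a Lipschitz derivative, the chain rule gives
\begin{equation}\label{eq:stein}
\mathcal L[f(w)]=(\mathcal Nf)(w)-\mathcal R_f,\qquad
\mathcal R_f=(G-1)(f'+wf'')+f''\operatorname{Re}(\bar A^2H).
\end{equation}
By Lemma~\ref{lem:GH}, $\|\mathcal R_f\|_2\le\varepsilon\|f\|_*$. The angles in $J$ are uniform and independent of everything else, so we may integrate by parts in each of them. In particular, $\mathcal L$ is symmetric under $\E$ and $\E\,\mathcal L[f(w)]=0$.

Bounded Lipschitz functions determine the total variation norm of a finite signed measure. It therefore suffices to prove the next lemma, and Eq.~\eqref{eq:law}, for Lipschitz $\varphi$. The functions $f$ constructed below then have Lipschitz derivatives on bounded intervals, which is enough because $w\le D$.

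\begin{lemma}\label{lem:pt}
For bounded measurable $\varphi$, we have $\E\varphi(w)=\langle\varphi\rangle+O(\varepsilon\|\varphi\|_\infty)$.
\end{lemma}

\begin{proof}
The equation $\mathcal Nf=\varphi-\langle\varphi\rangle$ is solved by
\begin{equation}\label{eq:sol}
f'(w)=\frac{e^w}{w}\int_w^\infty(\varphi-\langle\varphi\rangle)e^{-t}dt=-\frac{e^w}{w}\int_0^w(\varphi-\langle\varphi\rangle)e^{-t}dt .
\end{equation}
The two forms give $|f'|=O(\|\varphi\|_\infty/(1+w))$. The equation itself then bounds $wf''$, so $\|f\|_*=O(\|\varphi\|_\infty)$. Now take the mean of Eq.~\eqref{eq:stein}.
\end{proof}

We also need to control large values of $w$.

\begin{lemma}\label{lem:tail}
Let $K=6+12\lceil\log_2\varepsilon^{-2}\rceil=O(\log n)$. Then $\|(w-K)_+\|_2\le4\varepsilon\sqrt K$.
\end{lemma}

\begin{proof}
For $k\ge6$ put $u=(w-k)_+$ and $P_k=\Pr(w>k)$. Apply $\E\,\mathcal L[f(w)]=0$ to $f=u^2/2$. By Eq.~\eqref{eq:der} and $(\partial_jw)^2\le w|A_j|^2$,
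\[
\E[(w-G)u]\le2\,\E[Gw\,\mathbf 1_{w>k}].
\]
Substitute $w=u+k$ on the event $w>k$, and use $\|G-1\|_2\le\varepsilon$. This gives
\[
\E u^2+(k-3)\E u\le3\varepsilon\|u\|_2+2kP_k+2k\varepsilon\sqrt{P_k}.
\]
Since $3\varepsilon\|u\|_2\le\frac12\E u^2+\frac92\varepsilon^2$ and $2\varepsilon\sqrt{P_k}\le P_k+\varepsilon^2$, we obtain
\[
\E u^2+k\,\E u\le6kP_k+4k\varepsilon^2 .
\]
As $\E u\ge12P_{k+12}$, it follows that $P_{k+12}\le P_k/2+\varepsilon^2/3$. Iterating from $k=6$ gives $P_K\le2\varepsilon^2$. The last display at $k=K$ then gives $\E u^2\le16K\varepsilon^2$.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem:key}
If $\varphi$ is bounded and Lipschitz, and $\langle(w-1)\varphi\rangle=0$, then $\E[r\varphi(w)]=\langle\varphi\rangle+O(\varepsilon\|\varphi\|_\infty)$.
\end{lemma}

\begin{proof}
The function $r$ is a trigonometric polynomial of degree at most one in each angle. On such polynomials, $1+2\partial_j^2$ acts as the shift by $\pi$. Shifts by $\pi$ commute with every $e$, so
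\[
(1-\mathcal L)r=\sum_e\mu_e\,G\circ e .
\]
Equation~\eqref{eq:jensen} then gives $\|(1-\mathcal L)r-1\|_2\le\varepsilon$. Using Eq.~\eqref{eq:stein}, the symmetry of $\mathcal L$ and $\|r\|_2=O(1)$, we find
\begin{equation}\label{eq:key}
\E[r\,((1-\mathcal N)f)(w)]=\E f(w)+O\big(\varepsilon(\|f\|_\infty+\|f\|_*)\big).
\end{equation}

It remains to solve $(1-\mathcal N)f=\varphi$ with bounded $f$. Scale so that $\|\varphi\|_\infty=1$, and put
\[
y(w)=\frac{e^w}{w}\int_0^w(1-t)e^{-t}\varphi(t)\,dt=\frac{e^w}{w}\int_w^\infty(t-1)e^{-t}\varphi(t)\,dt .
\]
The two forms agree by hypothesis. The first for $w\le1$, and the second for $w\ge1$, show that $|y|\le1$. Differentiation gives $y'=(1-w)(\varphi-y)/w$. Define
\[
g(w)=-\int_w^\infty\frac{\varphi(t)-y(t)}{t}\,dt,\qquad f=y+(w-1)g .
\]
Away from $t=1$ the integrand equals $y'(t)/(1-t)$. Integrating by parts shows that the improper integral converges and that $|g(w)|\le2/(w-1)$ for $w\ge2$. On $[\frac12,2]$ the integrand is at most $4$ in size. On $[0,\frac12]$ another integration by parts bounds its integral by a constant. Hence $g$ and $f$ are $O(1)$.

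Next, $y'=(1-w)g'$ implies $f'=g$ and $wf''=\varphi-y$. So $\|f\|_*=O(1)$, and
\[
(1-\mathcal N)f=f+(1-w)f'+wf''=y+(\varphi-y)=\varphi .
\]
Finally, $e^{-w}\mathcal Nf=-(we^{-w}f')'$ integrates to zero, so $\langle f\rangle=\langle\varphi\rangle$. Apply Lemma~\ref{lem:pt} to $\E f(w)$ in Eq.~\eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Eq.~\eqref{eq:law}]
Let $w_K=\min(w,K)$. Then $\langle w_K\rangle=1-e^{-K}$ and $\langle(w-1)w_K\rangle=1-(K+1)e^{-K}$, and both equal $1+O(\varepsilon)$. Choose $\lambda$ so that $\langle(w-1)(\varphi-\lambda w_K)\rangle=0$. Thus $\lambda=\langle(w-1)\varphi\rangle+O(\varepsilon)=O(1)$. Lemma~\ref{lem:key} gives
\[
\E[r\varphi(w)]=\langle\varphi\rangle+\lambda\big(\E[rw_K]-\langle w_K\rangle\big)+O(K\varepsilon).
\]
By Lemmas~\ref{lem:twirl} and~\ref{lem:tail},
\[
\E[rw_K]=1+\chi-\E[r(w-K)_+]=1+\chi+O(\varepsilon\sqrt K).
\]
Hence $\E[r\varphi(w)]=\langle\varphi\rangle+\chi\langle(w-1)\varphi\rangle+O(K\varepsilon)$, which is Eq.~\eqref{eq:law}.
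\end{proof}

\subsection{Heavy outputs}

Equation~\eqref{eq:law} shows that the device outputs a string with $w>\ln2$ with probability $\frac12+\frac{\ln2}2\chi+O(K\varepsilon)$. Heavy outputs, however, are defined by the median of each individual circuit. To compare the two thresholds, let
\[
Y=\frac1D\sum_x\mathbf 1_{w>\ln2}-\frac12 .
\]

\begin{lemma}\label{lem:median}
$\E|Y|=O(\varepsilon\log n)$.
\end{lemma}

\begin{proof}
For a Lipschitz function $u$ with $|u|\le1$, put $Y_u=D^{-1}\sum_xu(w)-\langle u\rangle$. Let $f$ solve $\mathcal Nf=u-\langle u\rangle$ as in Eq.~\eqref{eq:sol}, and put $Q=D^{-1}\sum_xf(w)$. Average Eq.~\eqref{eq:stein} over $x$, multiply by $Y_u$ and integrate by parts:
\[
\E Y_u^2=\frac2m\sum_{j\in J}\E[\partial_jQ\,\partial_jY_u]+\E[Y_u\mathcal R_f].
\]
By Eq.~\eqref{eq:der}, $\partial_jQ=\operatorname{Re}\langle\xi|\psi_j\rangle$, where $\ket\xi=D^{-1/2}\sum_xf'(w)A\ket x$ has norm at most $\|f'\|_\infty$. Therefore $\sum_j(\partial_jQ)^2\le\kappa\|f'\|_\infty^2$. In the same way, $\sum_j(\partial_jY_u)^2\le\kappa\|u'\|_\infty^2$. Lemma~\ref{lem:GH} now yields
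\begin{equation}\label{eq:Yu}
\|Y_u\|_2^2\le O(\varepsilon^2)\,\|f'\|_\infty\|u'\|_\infty+O(\varepsilon)\,\|Y_u\|_2 .
\end{equation}

Let $\gamma_\delta$ equal $0$ below $\ln2$, equal $1$ above $\ln2+\delta$, and be linear in between. For $u=\gamma_1$ we have $\|f'\|_\infty\|u'\|_\infty=O(1)$. The same holds for $u=\gamma_{\delta/2}-\gamma_\delta$ with $\delta\le1$. Indeed, this $u$ has $\|u'\|_\infty=O(1/\delta)$ and is supported on $[\ln2,\ln2+\delta]$. Using the first form of Eq.~\eqref{eq:sol} for $w\ge2$ and the second for $w\le2$ gives $\|f'\|_\infty=O(\delta)$. In all these cases Eq.~\eqref{eq:Yu} implies $\|Y_u\|_2=O(\varepsilon)$.

Summing over $O(\log n)$ dyadic scales gives $\E|Y_{\gamma_\delta}|=O(\varepsilon\log n)$ for some $\delta\le\varepsilon$. The remainder $\mathbf 1_{w>\ln2}-\gamma_\delta$ is nonnegative and at most the indicator of an interval of length $\delta$. By Lemma~\ref{lem:pt}, it contributes $O(\varepsilon)$ to $\E|Y|$.
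\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:law}]
For any matchings, the difference between the probabilities of two distinct strings is a real-analytic function of the gates. It is not identically zero, since the gates can be chosen to output either string with certainty. So ties have probability zero, and exactly $D/2$ strings are heavy.

The heavy set and the set $\{w>\ln2\}$ are nested, so they differ in $D|Y|$ strings. Let $\mathcal B$ be the event that $x$ is one of these. By Lemma~\ref{lem:twirl}, the device outputs such a string with probability
\[
\E[r\mathbf 1_{\mathcal B}]\le K\,\E|Y|+\E(r-K)_+\le K\,\E|Y|+\E(w-K)_+=O(\varepsilon\log^2n).
\]
Here we used Eq.~\eqref{eq:jensen} and Lemmas~\ref{lem:tail} and~\ref{lem:median}. This gives the claimed formula for $h$.
\end{proof}

\subsection{Rounding the angles}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Consider a trigonometric polynomial of degree at most two in $\theta_j$. Averaging it over $\pm\theta_j$ and $\pm\theta_j+\pi$ keeps the constant and $\cos2\theta_j$ terms and removes the rest. Averaging over the rounding of $\theta_j$ does exactly the same, because $\cos^2\theta_j-\sin^2\theta_j=\cos2\theta_j$. By the symmetry of the angles, a polynomial of degree at most two in every angle thus has the same mean before and after rounding.

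By Eq.~\eqref{eq:W}, this applies to $\sum_xq(x|\theta)\,w$. It also applies to $w^2$. So $\chi$ and $\zeta$ may both be computed from rounded circuits. For a Clifford circuit $C$, expanding $\ket{0^n}\bra{0^n}=D^{-1}\sum_zZ^z$ gives
\[
w-1=\sum_z\sigma(-1)^{z'\cdot x},
\]
where the sum runs over the nonzero $z$ that satisfy Eq.~\eqref{eq:event}. Averaging over circuits and device outputs gives $\chi=(D-1)\Pr(\mathcal E)\,\beta$. Distinct $z$ have distinct nonzero $z'$. Squaring and averaging over uniform $x$ therefore gives $\zeta-1=(D-1)\Pr(\mathcal E)$. The estimate of $\zeta$ is Eq.~\eqref{eq:zeta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equation~\eqref{eq:main} follows from Theorems~\ref{thm:law} and~\ref{thm:round}, since $|\beta|\le1$. The two conditions on $h$ imply $\beta\le1/(3\ln2)$ and $\beta\ge1/(3\ln2)+2\tau$, respectively. By Hoeffding's inequality~\cite{hoeffding}, $\hat\beta$ deviates from $\beta$ by at least $\tau$ in a given direction with probability at most $e^{-N\tau^2/2}=\alpha$.

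It remains to sample conditionally on the rare event $\mathcal E$. The rounded gates are independent, and each is drawn from a fixed distribution on $4^{15}$ angle assignments. For a two-qubit gate $g$ and nonidentity Paulis $P,P'$, the quantity $(\tr[P'gPg^\dagger]/4)^2$ has degree at most two in each angle and Haar mean $1/15$. A rounded gate therefore maps any nonidentity Pauli to a uniformly random one, up to sign.

Reveal $z$ one bit at a time. Then reveal each layer one pair at a time, by choosing the partner of the first unpaired qubit and then the gate. Propagate $Z^z$ through the gates revealed so far. Between pairs, the conditional probability of $\mathcal E$ depends only on the position in this schedule and on two counts. These are the numbers of nonidentity factors on the processed and on the unprocessed qubits of the current layer. In the last layer, the first count is replaced by whether all processed factors are $I$ or $Z$. While $z$ is being revealed, only the position and the number of ones so far matter.

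A backward recursion computes these $O(n^4)$ probabilities. We draw each choice with weight equal to its prior probability times the resulting conditional probability of $\mathcal E$. This samples the conditioned law. The sign $\sigma$ and the string $z'$ are found by propagating a single Pauli operator.
\end{proof}

\section{Analytical Examples}\label{sec:ex}

\subsection{Errors that other proxies misjudge}

Suppose that a device resets every qubit just before readout. Mirror QV without its optional twirling layers then succeeds on every shot, a blind spot anticipated in Ref.~\cite{amico}. Since $w$ has mean one at any fixed string, $\chi=\beta=0$. Rounded QV correctly reports $h=1/2+o(1)$.

Even exact knowledge of the process fidelity does not determine $h$. A device that is perfect except for complete dephasing after the last gate has process fidelity $2^{-n}$, yet $\beta=1$ and its heavy-output probability is ideal. Reference~\cite{hines} suggested a milder form of this effect to explain a gap in its data. Conversely, perfect gates followed by a completely random readout have process fidelity one and $\beta=0$. Theorem~\ref{thm:main} covers both devices.

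\subsection{Coherent errors far from white noise}

Let the only error be an extra rotation $R_z(\omega)$ next to one closing rotation $j\in J$, with fixed $0<\omega<\pi$. Then
\[
Dq=\cos^2(\omega/2)\,w+\sin^2(\omega/2)\,|A_j|^2+\sin\omega\;\partial_jw .
\]
We have $\E[w\,\partial_jw]=0$. The calculation in Lemma~\ref{lem:GH}, with $V$ in place of $V_k$, gives $\E[w|A_j|^2]=1+o(1)$. Hence $\chi=\cos^2(\omega/2)+o(1)$ and $h=\frac12+\frac{\ln2}2\cos^2(\omega/2)+o(1)$.

White noise with this value of $\chi$ would give $Dq\ge1-\chi$ for every string. Here, however, $Dq$ has the same law as $w$, because $\theta_j$ is uniform. By Lemma~\ref{lem:pt}, on average a constant fraction of strings have $Dq<(1-\chi)/2$. The white-noise model thus fails by a constant in total variation distance, while Theorem~\ref{thm:law} still applies.

\subsection{Optimizations and angle-dependent errors}

Since $\beta\le1$, every device satisfies $h\le(1+\ln2)/2+\Delta_n$. So no processing that uses each rotation once can raise the heavy-output probability asymptotically above its ideal value, even with unlimited quantum memory. Filtering outcomes by their frequency, which Ref.~\cite{amico} shows can inflate scores, pools many shots and lies outside this statement.

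The guarantee also survives a small dependence on the angles. Suppose that, for every circuit, the hardware output is within total variation distance $\delta$ of that of one fixed device in our model. Then $h$ and $\beta$ move by at most $\delta$ and $2\delta$. Theorem~\ref{thm:main} holds with $\Delta_n$ replaced by $\Delta_n+(1+\ln2)\delta$.

\section{Conclusions}

We have defined a polynomial-time benchmark and proved that it measures the heavy-output probability of QV circuits, up to an error that vanishes with $n$ uniformly over all angle-independent noise. This supplies the guarantee that mirror QV lacks, and it removes the depolarizing and Porter--Thomas assumptions from later scalable versions of QV. Along the way we showed that, for these devices, every bounded score of $w$ is asymptotically fixed by the linear cross-entropy.

The result has three limitations. First, it is asymptotic and stated for even widths. The identity in Theorem~\ref{thm:round} is exact at every size, but we have not optimized $c$, and we do not claim that $\Delta_n$ is numerically small at present widths. Second, it concerns a fixed compilation template. Compilers that resynthesize gates according to their angles are not covered, and for those the fidelity-based method of Ref.~\cite{hines} remains the relevant tool. Third, the assumption on $Z$ rotations fails when non-Clifford angles are much noisier than Clifford ones, as can happen for encoded qubits. Sharper finite-size bounds and an extension to angle-dependent compilers are natural next steps.

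\end{document}
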